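\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
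\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Unimodular copies of finite patterns]{Unimodular copies of finite patterns in large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A44, 05D10. Secondary: 11B30, 37A30}
\keywords{Multiple recurrence, Host--Kra factors, volume-preserving affine maps}

\begin{abstract}
Let $E\subset\bZ^r$, $r\geq2$, have positive upper Banach density. We prove that for every $p$ there is an $n$ such that every $p$-point subset of $n\bZ^r$ is carried into $E$ by a single element of $\SL_r(\bZ)\ltimes\bZ^r$. This was previously known for the vertices of a simplex. Over any field of characteristic zero, we characterize the finite patterns that have a volume-preserving affine copy in every large set. All patterns with algebraic coordinates do, and some real patterns do not. In particular, every finite coloring of the plane has a color class containing parallelograms of all areas, which answers a question of Erd\H{o}s and Graham.
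\end{abstract}
\maketitle

\section{Introduction}

The \emph{upper Banach density} of a subset $E$ of a discrete abelian group $V$ is
\[
d^*(E)=\inf_{Q}\max_{x\in V}\frac{|E\cap(x+Q)|}{|Q|},
\]
where $Q$ runs over the non-empty finite subsets of $V$. We call $E$ \emph{large} if $d^*(E)>0$. Subsets of $\bZ^r$ with positive upper density are large. Since $d^*$ is subadditive, so is at least one class in any finite coloring of $V$. Throughout the paper $r\geq2$, and a \emph{pattern} is a non-empty finite set.

By the theorem of Furstenberg and Katznelson \cite{FK}, a large set $E\subset\bZ^r$ contains a dilated copy $b+nF$ of every pattern $F$, with a dilation $n$ that depends on $F$. One may hope to fix the dilation in advance if $F$ is allowed to be twisted by $\SL_r(\bZ)$. Bj\"orklund and Bulinski \cite{BB} achieved this with a separate twist for each point: given $E$ and $p$, there is an $n$ such that for all $a_1,\ldots,a_p\in\bZ^r$ one can find $b$ and $\gamma_1,\ldots,\gamma_p\in\SL_r(\bZ)$ with $b+n\gamma_ia_i\in E$ for all $i$.

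Separate twists do not preserve volumes. To control these, Bj\"orklund and Fish \cite[Theorem 1.1]{BF} found positive integers $n,m_1$ and a primitive vector $\lambda$ such that, for all $\lambda_2,\ldots,\lambda_p\in\bZ^r$, the set $E$ contains a configuration
\begin{equation}\label{eq:BF}
b,\qquad b+m_1n\lambda,\qquad b+m_in\lambda+n\lambda_i\quad(2\leq i\leq p)
\end{equation}
with non-zero integers $m_i$. They deduced that the simplices with vertices in $E$ attain all multiples of some fixed volume. Fish and Skinner \cite[Theorem B]{FS} made this volume depend only on $r$ and $d^*(E)$. Bj\"orklund, Cullman and Fish \cite{BCF} then proved that a single twist $\gamma$ suffices when $F$ consists of $r+1$ affinely independent points, and Cullman and Skinner \cite{CS} gave a quantitative version for simplices of bounded volume.

These arguments rely on the fact that the vertices of a simplex can be slid parallel to an edge, independently of each other, without changing the volume. No such freedom exists for a parallelogram, or for three points on a line. In this paper we treat arbitrary patterns.

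\subsection{Main combinatorial results}

Our first theorem maps all points of a pattern into $E$ by the same affine map. It has no independence assumption and no constraint relating $p$ to $r$.

\begin{theorem}\label{ThmLattice}
For every large set $E\subset\bZ^r$ and $p\geq2$ there is a positive integer $n$ with the following property. For every pattern $F\subset\bZ^r$ with $|F|\leq p$, there are $\gamma\in\SL_r(\bZ)$ and $b\in\bZ^r$ such that
\[
b+n\gamma F\subset E.
\]
Moreover, $\gamma$ can be chosen so that, with $\lambda=\gamma e_1$, for all $\lambda_2,\ldots,\lambda_p\in\bZ^r$ there are positive integers $m_2,\ldots,m_p$ for which $E$ contains a translate of
\[
n\gamma F\cup\{m_in\lambda+n\lambda_i:2\leq i\leq p\}.
\]
\end{theorem}

The case $F=\{0,e_1\}$ is \eqref{eq:BF} with $m_1=1$, and the case of a simplex is the theorem of \cite{BCF}. In general, every polytope with at most $p$ vertices, all in $n\bZ^r$, is unimodularly equivalent to one with vertices in $E$.

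If we only prescribe the determinant of the affine map, then $n$ can be chosen uniformly in $E$. For $F=\{0,e_1,\ldots,e_r\}$ the next theorem is the result of \cite{FS} on volumes.

\begin{theorem}\label{ThmUniform}
For every pattern $F\subset\bZ^r$ and $\delta>0$ there is a positive integer $n$ with the following property. If $E\subset\bZ^r$ and $d^*(E)\geq\delta$, then for every $j\in\bZ\setminus\{0\}$ there are $b\in\bZ^r$ and an integer matrix $A$ such that $\det A=jn$ and $b+AF\subset E$.
\end{theorem}

Our proofs give no bounds on $n$. However, the dependence of $n$ on the data cannot be reduced in either theorem. By \cite[Example 1.2]{CS}, the integer in Theorem \ref{ThmLattice} cannot be bounded in terms of $r$, $p$ and the density. Two further examples complete the picture.

\begin{example}[Dependence on $p$ in Theorem \ref{ThmLattice}]
Let $E$ be the set of primitive vectors, let $q$ be a prime not dividing $n$, and let $F=\{0,\ldots,q-1\}^r$. Every set $b+n\gamma F$ meets $q\bZ^r$, so it is not contained in $E$.
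\end{example}

\begin{example}[Dependence on the shape of $F$ in Theorem \ref{ThmUniform}]
Given $n$, put $q=2n$ and $F=\{0,1\}\times\{0,q\}$. Write $x\in\bZ^2$ as $x_0+qx_1$ with $x_0\in\{0,\ldots,q-1\}^2$, and let $\theta(x)=\det(x_0,x_1)/q \bmod 1$. Then
\[
\theta(x+u+qv)-\theta(x+u)-\theta(x+qv)+\theta(x)=\det(u,v)/q \pmod 1.
\]
Hence none of the four sets $\theta^{-1}([\frac i4,\frac{i+1}4))$ contains a copy $b+AF$ with $A$ integral and $\det A=n$, although one of them has density at least $1/4$.
\end{example}

Theorem \ref{ThmUniform} comes from a statement about $\bQ^r$, where no dilation is needed at all. It is natural to ask whether the same holds for every pattern in $\bR^r$. The answer is no, and we can say exactly which patterns fail. A map $P$ between abelian groups is a \emph{polynomial of degree at most $k$} if $\Delta_{u_0}\cdots\Delta_{u_k}P=0$ for all $u_0,\ldots,u_k$, where $\Delta_uP(x)=P(x+u)-P(x)$. For maps between $\bQ$-vector spaces, this means that $P$ is an ordinary polynomial of degree at most $k$ on every finite-dimensional subspace.

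\begin{definition}[Obstructed pattern]\label{DefObstructed}
Let $K$ be a field of characteristic zero. A pattern $F\subset K^r$ is \emph{obstructed} if there are polynomials $P_a:K^r\to\bQ$, $a\in F$, such that
\[
\sum_{a\in F}P_a(x)=0\quad\text{and}\quad\sum_{a\in F}P_a(x+\gamma a)=1
\qquad\text{for all $x\in K^r$, $\gamma\in\SL_r(K)$}.
\]
\end{definition}

\begin{theorem}\label{ThmField}
Let $K$ be a field of characteristic zero. For a pattern $F\subset K^r$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every large subset of $K^r$ contains a set $b+\gamma F$ with $\gamma\in\SL_r(K)$.
\item Every finite coloring of $K^r$ has a monochromatic set of this form.
\item $F$ is not obstructed.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{PropObstructions}
Let $K$ be a field of characteristic zero.
\begin{enumerate}[\upshape(a)]
\item A pattern in $K^r$ whose coordinates are algebraic over $\bQ$ is not obstructed, and neither is its image under an invertible affine map.
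\item No pattern in $K^2$ with at most five points is obstructed.
\item There are obstructed patterns in $\bR^r$ for every $r\geq2$, and there is one with six points in $\bR^2$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{CorColoring}
Every finite coloring of $\bR^r$ has a color class which contains, for every pattern $F$ with algebraic coordinates and every real $\alpha\neq0$, a set $b+AF$ with $\det A=\alpha$. In particular, this class contains the $2^r$ vertices of a parallelepiped of any prescribed positive volume.
\end{corollary}

\begin{proof}
Take a large color class and apply Theorem \ref{ThmField} to $\operatorname{diag}(\alpha,1,\ldots,1)F$, which is not obstructed by Proposition \ref{PropObstructions}(a).
\end{proof}

\begin{remark}
Graham \cite{G} proved Corollary \ref{CorColoring} for simplices, and Erd\H{o}s and Graham \cite{EG} asked about rectangles and parallelograms. Kova\v{c} \cite{Ko} showed that the statement fails for rectangles. The question for parallelograms is recorded as open in \cite{HL}, and Corollary \ref{CorColoring} answers it affirmatively.

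The implication (ii)$\Rightarrow$(iii) adapts the coloring used in \cite{EGMRSS} for non-spherical sets. The use of a derivation in Proposition \ref{PropObstructions}(c) parallels P\'alv\"olgyi's construction \cite{P} of a spherical non-Ramsey set. For congruent copies in spaces of large dimension, which is a different problem, an algebraic classification is given in \cite{O}.
\end{remark}

\subsection{Main dynamical result}

If $V$ is a countable abelian group, a \emph{$V$-space} is a standard probability space $(X,\mu)$ with a measure-preserving action $(v,x)\mapsto v.x$. We do not assume ergodicity. All three theorems above follow from the next one.

\begin{theorem}\label{ThmDyn}
For all $r,p\geq2$ and $\delta>0$ there is a constant $c>0$ such that the following hold.
\begin{enumerate}[\upshape(a)]
\item Let $(X,\mu)$ be a $\bZ^r$-space and let $\mu(B)\geq\delta$. There is a positive integer $n$ such that for every pattern $F\subset n\bZ^r$ with $|F|\leq p$, some $\gamma\in\SL_r(\bZ)$ satisfies
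\begin{equation}\label{eq:main}
\mu\Big(\bigcap_{a\in F}\gamma a.B\Big)>c.
\end{equation}
In fact, the vectors $\gamma e_1$ arising from such $\gamma$ cannot be covered by finitely many hyperplanes.
\item Let $K$ be a countable field of characteristic zero, let $(X,\mu)$ be a $K^r$-space and let $\mu(B)\geq\delta$. For every unobstructed pattern $F\subset K^r$ with $|F|\leq p$, some $\gamma\in\SL_r(K)$ satisfies \eqref{eq:main}.
\end{enumerate}
\end{theorem}

We let $\gamma$ run through a product of one-parameter groups of transvections. The resulting average of the left side of \eqref{eq:main} is controlled by a Host--Kra factor in the direction of the \emph{first} transvection, and we are free to choose this direction. A higher-order version of the haystack lemma \cite[Lemma 3.3]{BF} supplies a direction for which $\chi_B$ may be replaced by its projection to a Host--Kra factor of the whole action. On that factor, the problem reduces to linear algebra in a nilpotent Lie algebra, which is where Definition \ref{DefObstructed} enters.

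The haystack lemma rests on the concatenation theorem of Tao and Ziegler \cite{TZ}. Unipotent subgroups and concatenation were combined earlier by Fr\k{a}czyk and Machado \cite{FM} to classify random subsets of $\bZ^r$ which are invariant under $\SL_r(\bZ)\ltimes\bZ^r$. Our measures are invariant under translations only.

\subsection{Organization of the paper}

Section \ref{sec:prel} fixes notation and states the results that we quote. Section \ref{sec:dir} finds a good direction. Section \ref{sec:obs} deals with obstructions and proves Proposition \ref{PropObstructions}. Section \ref{sec:nil} establishes recurrence on Host--Kra factors. Theorem \ref{ThmDyn} is proved in Section \ref{sec:dyn}, and the combinatorial theorems are deduced in Section \ref{sec:comb}.

\section{Preliminaries}\label{sec:prel}

Functions on a $V$-space are real-valued, and $T^vf(x)=f((-v).x)$, so that $T^v\chi_B=\chi_{v.B}$. The symbol $\bE_{v\in Q}$ denotes the average over a finite set $Q$. Tensor products are over $\bQ$, and hyperplanes pass through the origin.

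\subsection{Means and the correspondence principle}

A bounded function $\Phi$ on a countable abelian group has \emph{mean} $c$ if its averages along every F\o lner sequence tend to $c$. Equivalently, for one F\o lner sequence $(Q_N)$, the averages over $x+Q_N$ tend to $c$ uniformly in $x$. Adding dummy variables does not affect the mean.

\begin{lemma}[Furstenberg's correspondence principle]\label{LemCorr}
Let $(Q_N)$ be a F\o lner sequence in a countable abelian group $V$, and let $E_N\subset Q_N$ satisfy $|E_N|\geq\delta|Q_N|$. There are a $V$-space $(X,\mu)$ and a set $B$ with $\mu(B)\geq\delta$ such that, whenever a pattern $F$ satisfies $\mu(\bigcap_{a\in F}a.B)>0$, some $E_N$ contains a translate of $F$.
\end{lemma}

\begin{proof}
Let $X$ be the compact space of subsets of $V$, and let $B$ consist of the subsets containing $0$. Take for $\mu$ a weak limit point of the laws of $E_N-v$, with $v$ uniform in $Q_N$.
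\end{proof}

\subsection{Host--Kra factors}

Let $(X,\mu)$ be a $V$-space and let $H_1,\ldots,H_k$ be subgroups of $V$, with F\o lner sequences $(Q_{i,N})$. The box seminorm of a bounded function $f$ is given by
\[
\|f\|_{H_1,\ldots,H_k}^{2^k}=\lim_{N\to\infty}\bE_{h_i^0,h_i^1\in Q_{i,N}}\int\prod_{\omega\in\{0,1\}^k}T^{h_1^{\omega_1}+\cdots+h_k^{\omega_k}}f\,d\mu .
\]
If all $H_i$ equal $H$, we write $\|f\|_{k,H}$. The following facts are standard. They go back to \cite{HK}; see \cite{TZ} for the theory without ergodicity over countable abelian groups.

\begin{enumerate}
\item[(H1)] There is a $V$-invariant $\sigma$-algebra $\cZ^k_H$, with conditional expectation $\Pi^k_H$, such that $\|f\|_{k,H}=0$ if and only if $\Pi^k_Hf=0$. It grows when $k$ grows and when $H$ shrinks, and $\cZ_H^1$ consists of the $H$-invariant sets. (In \cite{TZ} this factor is denoted by $\mathbf Z^{<k}_H$.)
\item[(H2)] $L^2(\cZ^k_H)$ is the closed span of the \emph{dual functions}
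\[
D=\lim_{N\to\infty}\bE_{h_i^0,h_i^1\in Q_N}\prod_{\omega\neq0}T^{\sum_i\omega_i(h_i^1-h_i^0)}f_\omega,\qquad |f_\omega|\leq1,
\]
where $(Q_N)$ is F\o lner in $H$. They satisfy $|\int gD\,d\mu|\leq\|g\|_{k,H}$.
\item[(H3)] If $k\geq2$, the condition $\|f\|_{H_1,\ldots,H_k}=0$ is unchanged when the $H_i$ are replaced by finite-index subgroups.
\end{enumerate}
For (H3), recall that $\|f\|_{H_1,\ldots,H_k}^{2^k}$ is symmetric in the $H_i$, does not decrease when they shrink, and is the mean over $h\in H_k$ of the non-negative numbers $\|f\,T^hf\|_{H_1,\ldots,H_{k-1}}^{2^{k-1}}$. A subgroup of index $j$ therefore multiplies it by at most $j$.

Dual functions on a factor of $X$ remain dual functions on $X$, and the same is true of functions with zero seminorm. So if $f$ is measurable with respect to a factor, then $\Pi_H^kf$ can be computed in that factor. In particular, $\Pi_H^k$ preserves the $L^2$-space of every factor, and hence \emph{all the projections $\Pi_H^k$ commute}.

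\begin{theorem}[Concatenation, {\cite[Theorem 1.19]{TZ}}]\label{ThmTZ}
For all subgroups $H,H'$ of a countable abelian group $V$ and all $k,k'\geq1$, we have $\cZ^k_H\cap\cZ^{k'}_{H'}\subset\cZ^{k+k'-1}_{H+H'}$ modulo null sets.
\end{theorem}

\subsection{Chains of transvections}\label{sec:chains}

Let $R$ be $\bZ$ or a countable field of characteristic zero, and let $K$ be its field of fractions.

\begin{definition}[Chain]
A \emph{chain of length $m$} consists of non-zero vectors $\lambda_1,\ldots,\lambda_m\in R^r$ and non-zero $R$-linear forms $\ell_1,\ldots,\ell_m:R^r\to R$ such that $\ell_i(\lambda_i)=0$ for all $i$, and $\ell_i(\lambda_{i+1})\neq0$ for $i<m$. It defines a map $\gamma:R^m\to\SL_r(R)$ by
\[
\gamma(s)=\tau_1(s_1)\cdots\tau_m(s_m),\qquad\text{where }\tau_i(t)v=v+t\,\ell_i(v)\lambda_i.
\]
The chain \emph{starts at} $\lambda_1$. It \emph{separates} a pattern $F$ if $\ell_m$ is injective on $F$, and it is \emph{full} if $\gamma(K^m)=\SL_r(K)$.
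\end{definition}

\begin{lemma}\label{LemChain}
There is an $m=m(r)$ such that for every non-zero $\lambda\in R^r$ and every pattern $F\subset R^r$, some full chain of length $m$ starts at $\lambda$ and separates $F$.
\end{lemma}

\begin{proof}
By Gaussian elimination, there is a list of elementary one-parameter subgroups, depending only on $r$, whose product is $\SL_r$ over every field. To the corresponding list of pairs $(\lambda_i,\ell_i)$, prepend a pair whose vector is $\lambda$ and append a pair whose form is injective on $F$. Between any two consecutive pairs $(\lambda_i,\ell_i)$ and $(\lambda_{i+1},\ell_{i+1})$, insert a pair $(\lambda',\ell')$ with $\lambda'\notin\ker\ell_i\cup K\lambda_{i+1}$ and $\ell'(\lambda')=0\neq\ell'(\lambda_{i+1})$. Extra factors can only enlarge the image of $\gamma$.
\end{proof}

\subsection{Nilmanifolds}

By a \emph{nilmanifold} we mean $G/\Gamma$ with its Haar probability measure and some Riemannian metric, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice. We write $\fg$ for the \emph{rational} Lie algebra spanned by $\log\Gamma$, so that $G=\exp(\fg\otimes\bR)$. We use the following parts of Mal'cev's theory \cite[Chapter 5]{CG}. The set $\log\Gamma$ contains a full-rank lattice of the vector space $\fg$. Conjugates of $\Gamma$ by elements of $\exp\fg$ are commensurable with $\Gamma$. If $\fh\subset\fg$ is a subalgebra and $H=\exp(\fh\otimes\bR)$, then $H/(H\cap\Gamma)$ is a nilmanifold embedded in $G/\Gamma$, with rational Lie algebra $\fh$.

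A \emph{horizontal character} is a continuous homomorphism $\eta:G\to\bR/\bZ$ that vanishes on $\Gamma$. It has the form $\eta(\exp\xi)=\tilde\eta(\xi)\bmod1$, where $\tilde\eta$ is the linear extension of a Lie algebra homomorphism $\fg\to\bQ$. We quote three theorems.

\begin{theorem}[Inverse theorem, {\cite[Theorem 1.3]{GTZ}}]\label{ThmGTZ}
Given $k\geq2$ and $\theta>0$, there are a nilmanifold $G/\Gamma$ of step less than $k$ and constants $L,\kappa>0$ with the following property. Suppose that $g:\{0,\ldots,M-1\}\to[-1,1]$, extended by zero to $\bZ/2^kM\bZ$, has Gowers $U^k$-norm at least $\theta$. Then $\bE_{0\leq j<M}\,g(j)\Psi(h^jy)>\kappa$ for some $h\in G$, $y\in G/\Gamma$ and $L$-Lipschitz $\Psi:G/\Gamma\to[-1,1]$.
\end{theorem}

Here the finite list of nilmanifolds in \cite{GTZ} has been replaced by its product.

\begin{theorem}[Equidistribution, {\cite[Theorem 2.9]{GT}}]\label{ThmGT}
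Given a Lipschitz function $\Psi$ on $G/\Gamma$, $d\geq1$ and $\eps>0$, there are a constant $C$ and a finite set $\Xi$ of non-trivial horizontal characters with the following property. If $h=\exp P$ for a polynomial $P:\bZ\to\fg\otimes\bR$ of degree at most $d$, and $|\bE_{1\leq j\leq M}\Psi(h(j)\Gamma)-\int\Psi|>\eps$, then $\|\eta(h(1))-\eta(h(0))\|_{\bR/\bZ}\leq C/M$ for some $\eta\in\Xi$.
\end{theorem}

The relevant filtration is the lower central series with each term repeated $d$ times.

\begin{theorem}[Nilpotent recurrence, \cite{L}]\label{ThmL}
If $t_1,\ldots,t_p$ generate a nilpotent group of measure-preserving transformations of a probability space and $B$ has positive measure, then so does $t_1^{-j}B\cap\cdots\cap t_p^{-j}B$ for some $j\geq1$.
\end{theorem}

\section{Good directions and Host--Kra factors}\label{sec:dir}

Let $R$ and $K$ be as in Section \ref{sec:chains}, let $V=R^r$, and let $(X,\mu)$ be a $V$-space. The aim of this section is the following reduction.

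\begin{proposition}[Passing to a Host--Kra factor]\label{PropReduction}
There is an integer $k=k(r,p)\geq2$ with the following property. Let $B\subset X$ be measurable and put $f=\Pi^k_V\chi_B$. For every pattern $F\subset V$ with $|F|\leq p$ and every $\eps>0$, there is a full chain $\gamma:R^m\to\SL_r(R)$ such that
\[
\limsup_{N\to\infty}\Big|\bE_{s\in S_N}\Big(\mu\Big(\bigcap_{a\in F}\gamma(s)a.B\Big)-\int\prod_{a\in F}T^{\gamma(s)a}f\,d\mu\Big)\Big|\leq\eps
\]
for every F\o lner sequence $(S_N)$ in $R^m$.
\end{proposition}

We deduce this from two lemmas, which are proved afterwards.

\begin{lemma}[Control by the first direction]\label{LemControl}
For all $m,p\geq1$ there is a $k_0=k_0(m,p)\geq2$ with the following property. Suppose that a chain of length $m$ starts at $\lambda$ and separates $F$, where $|F|\leq p$. If $f_a$, $a\in F$, are bounded functions and $\|f_{a_0}\|_{k_0,R\lambda}=0$ for some $a_0\in F$, then
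\[
\Phi(s)=\int\prod_{a\in F}T^{\gamma(s)a}f_a\,d\mu
\]
has mean zero on $R^m$.
\end{lemma}

\begin{lemma}[Haystacks of higher order]\label{LemHaystack}
Let $k_0\geq1$ and $k=r(k_0-1)+1$. Suppose that $g\in L^2(\mu)$ satisfies $\Pi^k_{V'}g=0$ for every finite-index subgroup $V'<V$. Then, for every $\eps>0$, the set of $\lambda\in V$ with $\|\Pi^{k_0}_{R\lambda}g\|_2\geq\eps$ is contained in finitely many hyperplanes.
\end{lemma}

\subsection{Proof of Proposition \ref{PropReduction} assuming Lemmas \ref{LemControl} and \ref{LemHaystack}}

Let $m=m(r)$ be as in Lemma \ref{LemChain}, and put $k_0=k_0(m,p)$ and $k=r(k_0-1)+1$. By (H3), Lemma \ref{LemHaystack} applies to $g=\chi_B-f$. Choose $\lambda\neq0$ such that $g_1=\Pi^{k_0}_{R\lambda}g$ has $L^2$-norm less than $\eps/p$, and take a full chain of length $m$ that starts at $\lambda$ and separates $F$.

The difference to be estimated telescopes into at most $p$ integrals. In each of them, one factor is a translate of $g$ and the others are translates of $\chi_B$ or $f$, so they take values in $[0,1]$. Write $g=g_1+(g-g_1)$. The first summand contributes at most $\eps/p$ to each integral. The second contributes a function of mean zero, by (H1) and Lemma \ref{LemControl}. \qed

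\subsection{Proof of Lemma \ref{LemControl}}

We use induction on $m$. We may assume that $p\geq3$ and $|f_a|\leq1$. After adding points at which $f_a=1$, we may also assume that $F=\{a_0,\ldots,a_q\}$ with $q=p-1\geq2$. Write $s=(s',t)$ and $\gamma(s)=\gamma'(s')\tau_m(t)$, and put $u=\gamma'(s')\lambda_m$. For $h\in R^q$, translating the integrand by $-\sum_j\ell_m(a_j)h_ju$ gives
\[
\Phi(s',t+h_1+\cdots+h_q)=\int\prod_{i=0}^qT^{\gamma(s)a_i+\sum_{j=1}^q\ell_m(a_i-a_j)h_ju}f_{a_i}\,d\mu .
\]
For $i\geq1$, the $i$-th factor does not depend on $h_i$. Let $Q\subset R$ be finite. Applying the Cauchy--Schwarz inequality once for each of $h_1,\ldots,h_q$ removes these factors and yields
\begin{equation}\label{eq:CS}
\big|\bE_{h\in Q^q}\Phi(s',t+h_1+\cdots+h_q)\big|^{2^q}
\leq\bE_{h^0,h^1\in Q^q}\int\prod_{\omega\in\{0,1\}^q}T^{\gamma'(s')b_\omega}f_{a_0}\,d\mu,
\end{equation}
where $b_\omega=\sum_jc_jh_j^{\omega_j}\lambda_m$ and $c_j=\ell_m(a_0-a_j)\neq0$. Along a F\o lner sequence $(S_N)$, the average of $\Phi$ is asymptotically unchanged by the shifts on the left. Hence $\limsup_N|\bE_{s\in S_N}\Phi(s)|^{2^q}$ is at most the upper limit of the averages of the right side of \eqref{eq:CS}.

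If $m=1$, then $\gamma'$ is the identity. As $Q$ runs through a F\o lner sequence in $R$, the right side tends to $\|f_{a_0}\|^{2^q}_{c_1R\lambda,\ldots,c_qR\lambda}$. This vanishes by (H3) if we take $k_0(1,p)=q$.

If $m>1$, take $k_0(m,p)=k_0(m-1,2^q)$. The $2^q$ points $b_\omega$ are distinct for all but a proportion $4^q/|Q|$ of the pairs $(h^0,h^1)$. They lie in $R\lambda_m$, and $\ell_{m-1}(\lambda_m)\neq0$. So when they are distinct, the chain $\gamma'$ separates them, and the integral in \eqref{eq:CS} has mean zero by induction. The upper limit is therefore at most $4^q/|Q|$, and $Q$ is arbitrary. \qed

\subsection{Proof of Lemma \ref{LemHaystack}}

Suppose that the conclusion fails. Then we can greedily choose $\lambda_1,\lambda_2,\ldots$ in the given set so that any $r$ of them are linearly independent over $K$. Up to primitivity, this is a haystack in the sense of \cite{BF}; the greedy choice is as in \cite{BCF}.

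The projections $\Pi_j=\Pi^{k_0}_{R\lambda_j}$ commute, so a product of $r$ distinct ones is the projection onto the intersection of their ranges. By Theorem \ref{ThmTZ}, this intersection lies in $L^2(\cZ^k_{V'})$, where $V'$ is the sum of the corresponding groups $R\lambda_j$. As $V'$ has finite index, the product annihilates $g$.

Now decompose $g$ into joint eigenvectors of $\Pi_1,\ldots,\Pi_J$. Each non-zero component is fixed by at most $r-1$ of these projections and is annihilated by the others. Thus
\[
J\eps^2\leq\sum_{j=1}^J\|\Pi_jg\|_2^2\leq(r-1)\|g\|_2^2,
\]
which is false for large $J$. \qed

\section{Polynomial obstructions}\label{sec:obs}

The absence of obstructions will be used in the following form, which involves only finitely many affine maps for each degree.

\begin{lemma}[Finite witnesses]\label{LemWitness}
A pattern $F\subset K^r$ is unobstructed if and only if for every $k$ there are finitely many $c_j\in\bQ$, $x_j\in K^r$ and $\gamma_j\in\SL_r(K)$ such that
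\begin{equation}\label{eq:witness}
\sum_jc_jP(x_j+\gamma_ja)=P(0)
\end{equation}
for all $a\in F$ and all polynomials $P:K^r\to\bQ$ of degree at most $k$.
\end{lemma}

\begin{proof}
Taking $P=1$ in \eqref{eq:witness} gives $\sum_jc_j=1$. If $(P_a)$ were an obstruction, then applying \eqref{eq:witness} to each $P_a$ and summing over $a$ would give $1=0$.

Conversely, suppose that there is no witness for some $k$. Let $\mathcal P$ be the space of polynomials of degree at most $k$, and let $\ev_v\in\mathcal P^*$ be evaluation at $v$. Some linear functional $(\Lambda_a)_{a\in F}$ on $(\mathcal P^*)^F$ vanishes on all the vectors $(\ev_{x+\gamma a})_{a}$ but not on $(\ev_0)_a$. The functions $P_a(v)=\Lambda_a(\ev_v)$ are then polynomials with $\sum_aP_a(x+\gamma a)=0$ for all $x,\gamma$, and $\sum_aP_a\neq0$. The first identity is preserved when the same difference operator is applied to every $P_a$. In this way we may make $\sum_aP_a$ a non-zero constant, and we scale it to $-1$. Adding $1$ to one of the $P_a$ gives an obstruction.
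\end{proof}

A polynomial on a $\bQ$-subspace of $K^r$ extends to $K^r$ by composition with a linear projection. So \eqref{eq:witness} also holds for polynomials on any $\bQ$-subspace that contains the points $x_j+\gamma_ja$.

\subsection{Proof of Proposition \ref{PropObstructions}(a)}

Let $\alpha$ be an invertible affine map. Since $\alpha$ normalizes $\SL_r(K)\ltimes K^r$, composing an obstruction for $\alpha(F)$ with $\alpha$ gives one for $F$. So it suffices to consider $F\subset K_0^r$, where $K_0\subset K$ is a number field of degree $e$.

Suppose that $(P_a)$ is an obstruction. The restriction of $P_a$ to $K_0^r$ extends to a complex polynomial on $K_0^r\otimes\bC\cong(\bC^r)^e$. Write $\gamma\in\SL_r(K_0)$ as a product of elementary matrices, as in Lemma \ref{LemChain}. Then $\sum_aP_a(\gamma a)=1$ is a polynomial identity in the rational coordinates of the parameters. It therefore holds for all $\gamma\in\SL_r(K_0\otimes\bC)=\SL_r(\bC)^e$.

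Integrate this identity over $\operatorname{SU}(r)^e$. As $r\geq2$, the point $\gamma a$ is uniformly distributed on a product of spheres, so its law is invariant under multiplication by complex numbers of modulus one. All homogeneous parts of positive degree thus integrate to zero. We get $\sum_aP_a(0)=1$, a contradiction. \qed

\subsection{Proof of Proposition \ref{PropObstructions}(b)}

Let $(P_a)$ be an obstruction for $F\subset K^2$, where $|F|\leq5$.

Suppose first that four points of $F$ are collinear. After an affine change of coordinates, and after adding a point with zero polynomial if necessary, we have $F=\{t_ie_1\}_i\cup\{e_2\}$. Then
\[
\sum_iP_{t_ie_1}(x+t_iu)+P_{e_2}(x+w)=1\qquad\text{whenever }\det(u,w)=1.
\]
Replacing $w$ by $w+u$ shows that $P_{e_2}$ is invariant under every $u\neq0$, so it is constant. The left side is now a polynomial in $u$ which equals $1$ for $u\neq0$, and hence also for $u=0$. This contradicts $\sum_aP_a=0$.

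Suppose now that no four points are collinear. Let $d$ be the largest degree of the $P_a$, and let $P_a^*$ be the homogeneous part of $P_a$ of degree $d$. Given $u\neq0$ and a linear form $\ell\neq0$, choose $\gamma\in\SL_2(K)$ with $\ell(\gamma^{-1}u)=0$. The map $v\mapsto\gamma v+t\ell(v)u$ lies in $\SL_2(K)$ for all $t\in\bQ$. Assume that $d\geq2$. The coefficient of $t^d$ in $\sum_aP_a(tx+\gamma a+t\ell(a)u)=1$ gives
\[
\sum_aP_a^*(x+\ell(a)u)=0 .
\]
This also holds if $u=0$ or $\ell=0$, and, since $x$ is arbitrary, it holds for all affine functions $\ell$.

Fix $a\in F$. Every line through $a$ contains at most two other points of $F$, so $F\setminus\{a\}$ is covered by two lines that miss $a$. Write them as $\ell_1=0$ and $\ell_2=0$ with $\ell_1(a)=\ell_2(a)=1$. Differencing in the variable $\ell$ along $\ell_1$ and $\ell_2$ gives $\Delta_u^2P_a^*=0$ for all $u$. Hence $d!\,P_a^*(u)=\Delta_u^dP_a^*=0$. As $a$ was arbitrary, this contradicts the choice of $d$.

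So $d\leq1$. Averaging over $\gamma=\pm I$ now gives $\sum_aP_a(0)=1$, again a contradiction. \qed

\subsection{Proof of Proposition \ref{PropObstructions}(c)}

Put $e=\binom{r+1}2+r\binom r2$, so that $e=5$ when $r=2$. Let $t_0,\ldots,t_e$ be algebraically independent real numbers, and let $\partial$ be a derivation of the field $\bR$ with $\partial t_i=t_i^{r+1}$. We claim that the points $a_i=(t_i,t_i^2,\ldots,t_i^r)$ form an obstructed pattern.

Since $\partial$ is additive, the Wronskian $W(v)=\det(v,\partial v,\ldots,\partial^{r-1}v)$ is a polynomial $\bR^r\to\bR$ in our sense. The $l$-th coordinate of $\partial^ja_i$ is $\kappa_{lj}t_i^{l+jr}$, where $\kappa_{lj}=l(l+r)\cdots(l+(j-1)r)$ is monic of degree $j$ in $l$. Thus $\kappa=\det(\kappa_{lj})$, with $1\leq l\leq r$ and $0\leq j<r$, is a non-zero Vandermonde determinant. By the Leibniz rule,
\[
\gamma^{-1}\partial^j(x+\gamma a_i)=\partial^ja_i+w_j(t_i),
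\]
where $w_j\in\bR[t]^r$ has degree at most $jr$ and depends on $x$ and $\gamma$, but not on $i$. Hence $W(x+\gamma a_i)=w(t_i)$ for a polynomial $w\in\bR[t]$ with leading term $\kappa t^e$.

Let $c_i=\prod_{j\neq i}(t_i-t_j)^{-1}$. Lagrange interpolation gives $\sum_ic_i=0$ and $\sum_ic_iw(t_i)=\kappa$. Composing the maps $c_iW/\kappa$ with a $\bQ$-linear map $\bR\to\bQ$ that fixes $1$, we obtain an obstruction. \qed

\section{Balanced families and nilsequences}\label{sec:nil}

In this section $\Bbbk$ denotes $\bZ$ or $\bQ$, and $U=\Bbbk^D$ for some $D\geq1$. When $\Bbbk=\bQ$ we have $nU=U$, and the integers $n$ below play no role.

\begin{definition}[Balanced family]
Let $S=\Bbbk^m$ for some $m$. A family of polynomials $\pi_1,\ldots,\pi_q:S\to U$ is \emph{$k$-balanced} if, for all polynomials $P_1,\ldots,P_q:U\to\bQ$ of degree at most $k$,
\[
\sum_iP_i(v+\pi_i(s))=0\ \text{ for all }(v,s)\in U\times S\quad\Longrightarrow\quad\sum_iP_i(0)=0.
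\]
\end{definition}

We may translate the $P_i$, add a constant to one of them, and compose with linear functionals. This gives a formally stronger property, valid for polynomials of degree at most $k$ with values in any $\bQ$-vector space:
\begin{equation}\label{eq:balanced}
\sum_iP_i(v+\pi_i(s))=z\ \text{ for all }(v,s)\quad\Longrightarrow\quad\sum_iP_i(v)=z\ \text{ for all }v.
\end{equation}

\begin{proposition}[Recurrence on Host--Kra factors]\label{PropHK}
For all $k,p\geq2$ and $\delta>0$ there is a constant $c_1=c_1(k,p,\delta)>0$ with the following property. Let $(X,\mu)$ be a $U$-space and let $f:X\to[0,1]$ be $\cZ^k_U$-measurable with $\int f\,d\mu\geq\delta$. Then there is a positive integer $n$ such that
\[
\liminf_{N\to\infty}\bE_{s\in S_N}\int\prod_{i=1}^qT^{\pi_i(s)}f\,d\mu\geq c_1
\]
for every $k$-balanced family $\pi_1,\ldots,\pi_q$ with $q\leq p$ and values in $nU$, and every F\o lner sequence $(S_N)$ in $S$.
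\end{proposition}

\begin{remark}
The constant $c_1$ does not depend on $D$ or $m$. This will allow us to treat fields of infinite degree over $\bQ$.
\end{remark}

To state the two lemmas behind the proposition, we need some notation. Let $G/\Gamma$ have step at most $k$, and put $\fg_0=\fg_1=\fg$ and $\fg_{i+1}=[\fg,\fg_i]$ for $i\geq1$. Let $\fp$ be the space of polynomials $U\to\fg$ whose homogeneous part of degree $i$ takes values in $\fg_i$ for every $i$. It is a finite-dimensional, translation-invariant nilpotent Lie algebra under the pointwise bracket, and its elements have degree at most $k$. Thus $\exp(\fp\otimes\bR)$ is a group of maps $U\to G$. For a fixed $L$, consider all functions
\[
v\mapsto\Psi(h(v)\Gamma),\qquad h\in\exp(\fp\otimes\bR),\quad\Psi:G/\Gamma\to[0,1]\text{ $L$-Lipschitz}.
\]
Their closure in $[0,1]^U$ is called a \emph{nil-family}. It is compact, metrizable and translation-invariant. We use $\Ex$ for the expectation of a random variable.

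\begin{lemma}[Approximation by nil-families]\label{LemApprox}
Let $f:X\to[0,1]$ be $\cZ_U^k$-measurable and let $\eps>0$. There are a nil-family $\cN$ and a jointly stationary pair $(\mathbf f,\phi)$ of random functions on $U$ such that $\mathbf f$ has the law of $(T^vf)_{v\in U}$, $\phi\in\cN$, and $\Ex|\mathbf f(0)-\phi(0)|<\eps$.
\end{lemma}

\begin{lemma}[Recurrence in nil-families]\label{LemNil}
For every $\delta>0$ there is a $c_0=c_0(k,p,\delta)\in(0,1]$ with the following property. Every element $\phi$ of a nil-family has a mean $\bar\phi$. Furthermore, there is an $n=n(\phi)$ such that for every $k$-balanced family $\pi_1,\ldots,\pi_q$ with $q\leq p$ and values in $nU$, the function $\prod_i\phi(v+\pi_i(s))$ has a mean on $U\times S$, and this mean is at least $c_0(\bar\phi-\delta)$.
\end{lemma}

\subsection{Proof of Proposition \ref{PropHK} assuming Lemmas \ref{LemApprox} and \ref{LemNil}}

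Put $c_0=c_0(k,p,\delta/2)$, $c_1=c_0\delta/4$ and $\eps=c_1/(p+2)$, and take $(\mathbf f,\phi)$ from Lemma \ref{LemApprox}. By stationarity and dominated convergence, $\Ex\bar\phi=\Ex\phi(0)\geq\delta-\eps$.

Let $\cN_n$ be the set of elements of $\cN$ for which the conclusion of Lemma \ref{LemNil} holds with $\delta/2$ and the integer $n$. It is a Borel set, since there are only countably many balanced families. The sets $\cN_{j!}$ increase to $\cN$. Fix $n$ such that $\phi\in\cN_n$ with probability at least $1-\eps$.

For all $v\in U$ and $s\in S$, stationarity gives
\[
\int\prod_iT^{\pi_i(s)}f\,d\mu\geq\Ex\prod_i\phi(v+\pi_i(s))-p\eps .
\]
Average over $(v,s)\in Q_N\times S_N$, where $(Q_N)$ is F\o lner in $U$. By Fatou's lemma, the lower limit is at least
\[
c_0\,\Ex\big[\chi_{\cN_n}(\phi)(\bar\phi-\delta/2)\big]-p\eps\geq c_0(\delta/2-2\eps)-p\eps\geq c_1 ,
\]
as required. \qed

\subsection{Proof of Lemma \ref{LemApprox}}

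We combine Theorem \ref{ThmGTZ} with an energy argument; see \cite{T} for a related passage from the finitary inverse theorem to an ergodic one. A \emph{coupling} is a stationary pair $(\mathbf f,\phi)$ in which $\mathbf f$ has the prescribed law and $\phi$ lies in some nil-family. We regard it as a $U$-space and write $g=\mathbf f-\phi$. Its \emph{energy} is $\Ex\,g(0)^2$.

\smallskip
\emph{Claim. For every $\theta>0$ there is a $\rho>0$ such that, if a coupling satisfies $\|g(0)\|_{k,U}^{2^k}>2\theta$, then another coupling has energy smaller by at least $\rho^2$.}
\smallskip

Let $d_N=1$ if $\Bbbk=\bZ$, and $d_N=N!$ if $\Bbbk=\bQ$. Consider the F\o lner sets
\[
Q_N=d_N^{-1}\bZ^D\cap[0,N)^D,\qquad Q_N'=d_N^{-1}\bZ^D\cap[0,kN)^D .
\]
The linear map $\iota(v)=d_N\sum_i(kNd_N)^{i-1}v_i$ takes $Q'_N$ bijectively onto $\{0,\ldots,M-1\}$, where $M=|Q_N'|$. For large $N$, the random variable
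\[
\beta_N=\bE_{h^0,h^1\in Q_N^k}\prod_{\omega\in\{0,1\}^k}g(h_1^{\omega_1}+\cdots+h_k^{\omega_k})\leq1
\]
has expectation at least $2\theta$. So $\beta_N\geq\theta$ with probability at least $\theta$.

Transfer $g|_{Q'_N}$ by $\iota$, and extend it by zero to a function $\tilde g$ on $A=\bZ/2^kM\bZ$. Then $\|\tilde g\|_{U^k}^{2^k}$ is the analogous average over $h^0,h^1\in A^k$. Since $k\geq2$, fixing one pair $(h_i^0,h_i^1)$ and summing each of the other pairs over a Cartesian square gives a sum of squares. We may therefore restrict the pairs to $\iota(Q_N)^2$ one at a time, which gives
\[
\|\tilde g\|_{U^k}^{2^k}\geq(2^kk^D)^{-2k}\beta_N .
\]

Maps of the form $v\mapsto\exp(\iota(v)\xi)h_0$, with $\xi\in\fg\otimes\bR$ and $h_0\in G$, belong to $\exp(\fp\otimes\bR)$. Hence Theorem \ref{ThmGTZ} gives a nil-family $\cN'$ and $\kappa>0$, depending only on $k,D,\theta$, such that whenever $\beta_N\geq\theta$, some $\psi\in\cN'$ satisfies
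\[
\bE_{v\in Q_N'}\,g(v)(2\psi(v)-1)>\kappa .
\]
To make the choice measurable, take the first such $\psi$ in a countable dense subset of $\cN'$. Put $\psi=1/2$ when $\beta_N<\theta$.

Translate $(\mathbf f,\phi,\psi)$ by an independent uniform element of $Q_N'$, and pass to a weak limit point of the laws as $N\to\infty$. We obtain a stationary triple in which $(\mathbf f,\phi)$ has its original law and $\Ex\,g(0)(2\psi(0)-1)\geq\rho:=\kappa\theta$. Let $\phi'$ be the truncation of $\phi+\rho(2\psi-1)$ to $[0,1]$. It lies in a nil-family on the product of the two nilmanifolds. Truncation does not increase the distance to $\mathbf f$, so $(\mathbf f,\phi')$ has energy at most $\Ex\,g(0)^2-2\rho^2+\rho^2$. This proves the claim.

\smallskip
Now take couplings whose energies tend to the infimum. By the claim, $\|g(0)\|_{k,U}\to0$. The function $\mathbf f(0)$ is $\cZ^k_U$-measurable on the factor generated by $\mathbf f$, and this factor is common to all couplings. So (H2) gives $\Ex\,g(0)\mathbf f(0)\to0$.

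For $0<t<1$, the pair $(\mathbf f,(1-t)\phi)$ is also a coupling. Comparing energies gives $2t\,\Ex\,g(0)\phi(0)+t^2\geq-o(1)$, and letting $t\to0$ we get $\liminf\Ex\,g(0)\phi(0)\geq0$. Hence
\[
\Ex\,g(0)^2=\Ex\,g(0)\mathbf f(0)-\Ex\,g(0)\phi(0)\leq o(1),
\]
and the lemma follows. \qed

\subsection{Proof of Lemma \ref{LemNil}}

Fix a non-principal ultrafilter $\cU$ on $\bN$. By ``most $N$'' we mean all $N$ in some member of $\cU$. Let $\cI\subset\bR^{\bN}$ consist of the sequences with $\lim_{\cU}z_N=0$. If $\Bbbk=\bZ$, let $\cJ$ consist of the rational sequences with bounded denominators. If $\Bbbk=\bQ$, let $\cJ$ consist of the sequences such that, for each $j\geq1$, we have $z_N\in j\bZ$ for most $N$. These are $\bQ$-subspaces. Choose a $\bQ$-subspace $\cC$ with
\[
\bR^{\bN}=(\cI+\cJ)\oplus\cC .
\]
We view a polynomial $P$ with values in $\fg\otimes\bR^{\bN}$ as a sequence of polynomials $P_N$ with values in $\fg\otimes\bR$. The space $\cC$ has the following property.
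\begin{equation}\label{eq:C}
\text{If a polynomial $P:\Bbbk^l\to\cC$ is non-constant, then so is $\lim\nolimits_{\cU}(P_N\bmod1)$.}
\end{equation}
Indeed, a sequence tends to $0$ modulo $1$ exactly when it lies in $\cI+\bZ^{\bN}$, and this proves \eqref{eq:C} for $\Bbbk=\bZ$. For $\Bbbk=\bQ$, let $z\in\cC$ be a non-zero top-order difference of $P$. Top-order differences are $\bQ$-multilinear in the increments, so $z/j$ is also one for every $j\geq1$. If the limit were constant, then $z/j$ would tend to $0$ modulo $1$ for every $j$. This forces $z\in\cI+\cJ$, a contradiction.

We need three auxiliary lemmas. The first is a qualitative relative of the factorization theorems of Green and Tao \cite{GT} and, in its use of the Lie algebra, of Altman \cite{Al}.

\begin{lemma}[Normal form]\label{LemNormal}
Let $\phi$ belong to a nil-family. There are a nilmanifold $G/\Gamma$ of step at most $k$, a polynomial $P:U\to\fg\otimes\cC$ of degree at most $k$ with $P(0)=0$, an integer $n\geq1$, and continuous functions $\Psi_\sigma:G/\Gamma\to[0,1]$, $\sigma\in U/nU$, such that
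\[
\phi(v)=\Psi_\sigma\big(\lim\nolimits_{\cU}\exp(P_N(v))\Gamma\big)\qquad\text{for }v\in\sigma .
\]
Moreover, no proper subalgebra $\fg'\subset\fg$ satisfies $P(U)\subset\fg'\otimes\cC$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, $\phi(v)=\Psi(\lim_{\cU}h_N(v)\Gamma)$ for a single continuous $\Psi$ and some $h_N\in\exp(\fp\otimes\bR)$. Write $h_N(0)=b_Nb_N'$ with $b_N$ bounded and $b_N'\in\Gamma$. Replace $h_N$ by $b_N^{-1}h_N(b_N')^{-1}$, and absorb $\lim_{\cU}b_N$ into $\Psi$. Then $h=(h_N)$ lies in $\exp(\fp_0\otimes\bR^{\bN})$, where $\fp_0\subset\fp$ is the subalgebra of polynomials vanishing at $0$. We can write
\[
h=\exp(P')\exp(P)\exp(P''),\qquad P'\in\fp_0\otimes\cI,\quad P\in\fp_0\otimes\cC,\quad P''\in\fp_0\otimes\cJ .
\]
Such a factorization exists in every rational nilpotent Lie algebra, by induction on the step: factor modulo the center, lift the three factors, and distribute the central error among them using $\bR^{\bN}=\cI+\cC+\cJ$.

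The first factor tends to the identity at each $v$, so it can be dropped. Let $\fl\subset\fg$ be a full-rank lattice with $\exp\fl\subset\Gamma$. If $\Bbbk=\bQ$, then for each $v$ we have $P_N''(v)\in\fl$ for most $N$. So the third factor can be dropped too, and we take $n=1$.

If $\Bbbk=\bZ$, the coefficients of all the $P''_N$ lie in one lattice $\fl'\subset\fg$. By the Baker--Campbell--Hausdorff formula, $\log(\exp(-\xi)\exp(\xi+\xi'))$ is a rational polynomial in $(\xi,\xi')$ that vanishes for $\xi'=0$. So there is an $n$ such that it lies in $\fl$ whenever $\xi\in\fl'$ and $\xi'\in n\fl'$. Thus $\exp(\xi)\Gamma$ depends only on the class of $\xi$ in the finite group $\fl'/n\fl'$. It follows that there are $x_\sigma\in\exp\fg$ such that $\exp(P_N''(v))\Gamma=x_\sigma\Gamma$ for all $v\in\sigma$ and most $N$. Replace $\Gamma$ by the commensurable lattice $\Gamma'=\bigcap_\sigma x_\sigma\Gamma x_\sigma^{-1}$, and put $\Psi_\sigma(x\Gamma')=\Psi(xx_\sigma\Gamma)$.

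Finally, pass to the nilmanifold of a minimal subalgebra $\fg'$ with $P(U)\subset\fg'\otimes\cC$.
\end{proof}

For $\Bbbk=\bZ$, the next lemma is essentially Leibman's criterion \cite{L2}.

\begin{lemma}[Equidistribution of limits]\label{LemEquid}
Let $G/\Gamma$ be a nilmanifold, let $W=\Bbbk^l$, and let $y(w)=\lim_{\cU}\exp(P_N(w))\Gamma$ for polynomials $P_N:W\to\fg\otimes\bR$ of bounded degree. Suppose that $\eta\circ y$ is non-constant for every non-trivial horizontal character $\eta$. Then $\Psi\circ y$ has mean $\int\Psi$ for every continuous $\Psi$.
\end{lemma}

\begin{proof}
Each $\theta=\eta\circ y$ is a polynomial $W\to\bR/\bZ$, and all its non-zero multiples are non-constant. We first show that $e^{2\pi i\theta}$ has mean zero. If $\Bbbk=\bZ$, then $\theta$ has an irrational non-constant coefficient, and this is Weyl's theorem.

If $\Bbbk=\bQ$, we prove it for every non-constant polynomial $\theta$, by induction on its degree $d$. For $d=1$ we have a constant multiple of a non-trivial character. For $d\geq2$, the elements $u$ with $\deg\Delta_u\theta<d-1$ form a proper subgroup, which has infinite index because $W$ is divisible. Take $u_1,\ldots,u_J$ in distinct cosets. By induction, $|\bE_{j\leq J}e^{2\pi i\theta(w+u_j)}|^2$ has mean $1/J$, and the assertion follows on letting $J\to\infty$.

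The same applies to the multiples of $\eta$. By Weyl's criterion, the values of $\eta\circ y$ on $w+Q$ therefore equidistribute in $\bR/\bZ$, uniformly in $w$, as $Q$ runs through a F\o lner sequence.

We may assume that $\Psi$ is Lipschitz and $|\Psi|\leq1$. Given $\eps>0$, take $C$ and $\Xi$ from Theorem \ref{ThmGT}, and fix $M>3C|\Xi|/\eps$. Apply that theorem to $j\mapsto P_N(w+ju)$ and pass to the limit. We find that
\[
\Big|\bE_{1\leq j\leq M}\Psi(y(w+ju))-\int\Psi\Big|\leq\eps
\]
unless $\|\eta(y(w+u))-\eta(y(w))\|_{\bR/\bZ}\leq C/M$ for some $\eta\in\Xi$. By the previous paragraph, there is a finite set $Q$ such that, for every $w$, the exceptional $u$ make up a proportion at most $\eps$ of $Q$. Hence $\bE_{u\in Q}\bE_{1\leq j\leq M}\Psi(y(w+ju))$ is within $3\eps$ of $\int\Psi$ for every $w$. Averaging $w$ along a F\o lner sequence finishes the proof.
\end{proof}

\begin{lemma}[Subgroups containing the diagonal]\label{LemDiagonal}
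There is a $c_0=c_0(k,p,\delta)\in(0,1]$ with the following property. Let $G/\Gamma$ have step at most $k$, let $q\leq p$, and let $\fh\subset\fg^q$ be a subalgebra containing the diagonal. Let $Y\subset(G/\Gamma)^q$ be the associated nilmanifold. Then every continuous $\Psi:G/\Gamma\to[0,1]$ satisfies
\[
\int_Y\Psi(y_1)\cdots\Psi(y_q)\,dy\geq c_0\Big(\int\Psi-\delta\Big).
\]
\end{lemma}

\begin{proof}
We may fix $q$ and assume that $\int\Psi\geq\delta$. Let $\mathsf N$ be the free $k$-step nilpotent group on $t_1,\ldots,t_q$, acting on $[0,1]^{\mathsf N}$ by $(t.z)(t')=z(t't)$. The invariant probability measures $\nu$ with $\int z(1)\,d\nu\geq\delta$ form a compact set. By Theorem \ref{ThmL}, each of them satisfies the open condition
\[
\sum_{j=1}^J\int z(t_1^j)\cdots z(t_q^j)\,d\nu(z)>\frac1J
\]
for all large $J$. So one $J=J(k,q,\delta)$ works for all of them.

Choose $h=(h_1,\ldots,h_q)\in\exp(\fh\otimes\bR)$ on which no non-trivial horizontal character of $Y$ vanishes. For $l\geq1$, let $t_i$ act on $G/\Gamma$ as $h_i^l$, and push Haar measure forward under $x\mapsto(\Psi(tx))_{t\in\mathsf N}$. We get
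\[
\sum_{j=1}^J\int_{G/\Gamma}\Psi(h_1^{jl}x)\cdots\Psi(h_q^{jl}x)\,dx>\frac1J .
\]
The point $(x,\ldots,x)$ lies in $Y$, and by Lemma \ref{LemEquid} (over $\bZ$) its orbit under $h^j$ is equidistributed in $Y$. Averaging over $l$ thus turns each of the $J$ terms into the integral over $Y$. We can take $c_0=1/J^2$.
\end{proof}

We now prove Lemma \ref{LemNil}. Put $\phi$ in the normal form of Lemma \ref{LemNormal}, which defines $n$. Let $\pi_1,\ldots,\pi_q$ be a $k$-balanced family with values in $nU$, and set
\[
\mathbf P(v,s)=\big(P(v+\pi_1(s)),\ldots,P(v+\pi_q(s))\big)\in\fg^q\otimes\cC .
\]
Let $\fh\subset\fg^q$ be a minimal subalgebra such that $\mathbf P$ takes values in $\fh\otimes\cC$, and let $Y$ be the associated nilmanifold. We use \eqref{eq:balanced} twice.

First, if a linear functional on $\fg^q$ vanishes on $\fh$, then it annihilates every $\mathbf P(v,s)$. By \eqref{eq:balanced}, it also annihilates $(P(v),\ldots,P(v))$. Hence $P(U)\subset\fg'\otimes\cC$ for the subalgebra $\fg'=\{\xi:(\xi,\ldots,\xi)\in\fh\}$. So $\fg'=\fg$, that is, $\fh$ contains the diagonal.

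Second, let $\tilde\eta:\fh\to\bQ$ be a non-zero Lie algebra homomorphism, and extend it linearly to $\fg^q$. If $\tilde\eta\circ\mathbf P$ were constant, then by \eqref{eq:balanced} its value would be $\tilde\eta(P(0),\ldots,P(0))=0$. Thus $\mathbf P$ would take values in $(\fh\cap\ker\tilde\eta)\otimes\cC$, contrary to minimality. So $\tilde\eta\circ\mathbf P$ is a non-constant polynomial with values in $\cC$, and it remains non-constant on each coset $\sigma\times S$.

By \eqref{eq:C}, Lemma \ref{LemEquid} applies to $Y$ and $\mathbf P$ on each such coset. Since $v+\pi_i(s)\in\sigma$ for $v\in\sigma$, the mean of $\prod_i\phi(v+\pi_i(s))$ exists and equals
\[
\bE_{\sigma\in U/nU}\int_Y\Psi_\sigma(y_1)\cdots\Psi_\sigma(y_q)\,dy .
\]
The case $q=1$, $\pi_1=0$ shows that $\bar\phi$ exists and equals $\bE_\sigma\int\Psi_\sigma$. Lemma \ref{LemDiagonal} now gives the lower bound $c_0(\bar\phi-\delta)$. \qed

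\section{Proof of Theorem \ref{ThmDyn}}\label{sec:dyn}

Let $R=\bZ$ in part (a) and $R=K$ in part (b), and put $V=R^r$. Take $k=k(r,p)$ from Proposition \ref{PropReduction} and $c_1=c_1(k,p,\delta)$ from Proposition \ref{PropHK}, and set $c=c_1/4$. The function $f=\Pi_V^k\chi_B$ takes values in $[0,1]$ and has integral at least $\delta$.

Given $F$, let $\gamma:R^m\to\SL_r(R)$ be the full chain supplied by Proposition \ref{PropReduction} with $\eps=c_1/2$, and put $\pi_a(s)=\gamma(s)a$. In each case we shall find a F\o lner sequence $(S_N)$ in $R^m$ with
\begin{equation}\label{eq:goal}
\liminf_{N\to\infty}\bE_{s\in S_N}\int\prod_{a\in F}T^{\pi_a(s)}f\,d\mu\geq c_1 .
\end{equation}
The averages of $\mu(\bigcap_a\gamma(s)a.B)$ then have lower limit at least $2c$. So the set of $s$ for which $\gamma(s)$ satisfies \eqref{eq:main} has positive lower density along $(S_N)$.

\subsection{Proof of part (a)}

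Apply Proposition \ref{PropHK} to $f$ with $U=\bZ^r$. This gives an integer $n$ which does not depend on $F$. If $F\subset n\bZ^r$, then the maps $\pi_a$ take values in $n\bZ^r$.

They also form a $k$-balanced family. Indeed, an identity $\sum_aP_a(v+\gamma(s)a)=0$ on $\bZ^r\times\bZ^m$ extends to $\bQ^r\times\bQ^m$. As the chain is full, it holds with any element of $\SL_r(\bQ)$ in place of $\gamma(s)$. The pattern $F$ is unobstructed over $\bQ$ by Proposition \ref{PropObstructions}(a), so \eqref{eq:witness} gives $\sum_aP_a(0)=0$.

Hence \eqref{eq:goal} holds with $S_N=\{1,\ldots,N\}^m$. Finally, by fullness, the parameters $s$ for which $\gamma(s)e_1$ lies in a given hyperplane are zeros of a non-zero polynomial, so they have density zero. This proves the last assertion of (a). \qed

\subsection{Proof of part (b)}

Take a witness $(c_j,x_j,\gamma_j)$ for degree $k$ from Lemma \ref{LemWitness}, and write $\gamma_j=\gamma(s_j)$. Let $S\subset K^m$ be any finite-dimensional $\bQ$-subspace containing all the $s_j$. The sets $\pi_a(S)$ and the points $x_j$ lie in a non-zero finite-dimensional $\bQ$-subspace $U\subset V$. By \eqref{eq:witness}, the maps $\pi_a:S\to U$ form a $k$-balanced family. By (H1), $f$ is $\cZ_U^k$-measurable. So Proposition \ref{PropHK}, with $\Bbbk=\bQ$, gives the bound \eqref{eq:goal} along every F\o lner sequence in $S$.

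Enumerate $K^m$. For each $N$, apply this to a subspace $S$ that also contains the first $N$ elements. We obtain a finite set $S_N\subset S$ which is invariant under these $N$ elements up to a proportion $1/N$, and on which the average in \eqref{eq:goal} is at least $c_1-1/N$. Then $(S_N)$ is a F\o lner sequence in $K^m$ satisfying \eqref{eq:goal}. \qed

\section{Proofs of Theorems \ref{ThmLattice}, \ref{ThmUniform} and \ref{ThmField}}\label{sec:comb}

\subsection{Proof of Theorem \ref{ThmLattice}}

Let $V=\bZ^r$. Apply Lemma \ref{LemCorr} to sets $E_N=(E-x_N)\cap Q_N$ of relative density at least $\delta=d^*(E)$. Take $c$ and $n$ from Theorem \ref{ThmDyn}(a) with $p+1$ in place of $p$. Any multiple of $n$ works as well. Put $\eps=c/(4p)$ and $f_\infty=\lim_j\Pi^1_{j!V}\chi_B$, and replace $n$ by a multiple for which $\|f_\infty-\Pi^1_{nV}\chi_B\|_2<\eps$.

Lemma \ref{LemHaystack} with $k_0=1$ applies to $\chi_B-f_\infty$. Given $F$, we can therefore choose $\gamma\in\SL_r(\bZ)$ such that, with $u=n\gamma e_1$,
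\[
B_F=B\cap\bigcap_{a\in F}n\gamma a.B\quad\text{satisfies}\quad\mu(B_F)>c,
\qquad\text{and}\qquad\|\Pi^1_{\bZ u}(\chi_B-f_\infty)\|_2<\eps .
\]
By Lemma \ref{LemCorr}, this already proves the first assertion.

For the second, note that $\beta=\Pi^1_{\bZ u}\chi_B$ is within $2\eps$ of $\Pi^1_{nV}\chi_B$ in $L^2$. Hence $\|T^w\beta-\beta\|_2\leq4\eps$ for all $w\in nV$. The set $X_w=\{T^w\beta=0\}$ is $\bZ u$-invariant, so
\[
\mu(B\cap X_w)=\int_{X_w}\beta\,d\mu=\int_{X_w}(\beta-T^w\beta)\,d\mu\leq4\eps .
\]
By the ergodic theorem, almost every point outside $X_w$ lies in $(ju+w).B$ for some $j\geq1$. Take $w=n\lambda_2,\ldots,n\lambda_p$. Since $4(p-1)\eps<c$, there are positive integers $m_i$ such that $B_F\cap\bigcap_i(m_iu+n\lambda_i).B$ has positive measure. Lemma \ref{LemCorr} completes the proof. \qed

\subsection{Proof of Theorem \ref{ThmUniform}}

There is a non-empty finite set $Q\subset\bQ^r$ such that every $E'\subset Q$ with $|E'|\geq\delta|Q|$ contains a set $b+\gamma F$ with $b\in\bQ^r$ and $\gamma\in\SL_r(\bQ)$. Otherwise we could apply Lemma \ref{LemCorr} to counterexamples along a F\o lner sequence in $\bQ^r$. This would contradict Theorem \ref{ThmDyn}(b), since $F$ is unobstructed by Proposition \ref{PropObstructions}(a).

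Choose one pair $(b,\gamma)$ for each such $E'$. Let $q$ be a common denominator for these finitely many pairs and for the elements of $Q$, and put $n=q^r$.

Given $E$ and $j$, let $A_0=q\operatorname{diag}(j,1,\ldots,1)$. As $A_0Q\subset\bZ^r$ and $d^*(E)\geq\delta$, there is an $x\in\bZ^r$ for which $E'=\{v\in Q:x+A_0v\in E\}$ has at least $\delta|Q|$ elements. With the corresponding pair $(b,\gamma)$ we get $x+A_0b+A_0\gamma F\subset E$. Here $A_0b$ and $A_0\gamma$ are integral, and $\det(A_0\gamma)=jn$. \qed

\subsection{Proof of Theorem \ref{ThmField}}

Some class of a finite coloring is large, so (i) implies (ii).

To see that (ii) implies (iii), suppose that $(P_a)$ is an obstruction and let $p=|F|$. Divide $[0,1)$ into $2p$ half-open intervals of equal length. Color $x\in K^r$ by recording, for each $a\in F$, the interval that contains $P_a(x)/2\bmod1$. Suppose that $b+\gamma F$ is monochromatic, and let $x$ be one of its points. Then
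\[
\frac12=\sum_{a\in F}\frac{P_a(b+\gamma a)-P_a(x)}2
\]
is a sum of $p$ numbers, each at distance less than $1/(2p)$ from $\bZ$. This is impossible.

Finally, assume (iii) and let $E\subset K^r$ be large. Let $K_0\subset K$ be a countable subfield over which $F$ and one witness for each degree are defined. By Lemma \ref{LemWitness}, $F$ is unobstructed over $K_0$. Take a F\o lner sequence $(Q_N)$ in $K_0^r$, and points $x_N\in K^r$ such that $E_N=(E-x_N)\cap Q_N$ has at least $d^*(E)|Q_N|$ elements. By Lemma \ref{LemCorr} and Theorem \ref{ThmDyn}(b), there is a $\gamma\in\SL_r(K_0)$ such that some $E_N$, and hence $E$, contains a translate of $\gamma F$. This is (i). \qed

\end{document}
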